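# Mindlin moduli of elastic composites: arbitrary geometry, optimal error, and a non-dilute closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacca, Bigoni, Dal Corso and Veber computed, up to $o(f)$, the Mindlin tensor of a cell whose inclusion of volume fraction $f$ shrinks to the centroid. We give a formula valid for every measurable inclusion set, with uniform error $O(f^{1+1/d})$, and prove that this exponent is optimal. In three dimensions, the 171 strain-gradient constants obey 45 linear relations at order $f$. For generic isotropic phases, every sufficiently small tensor obeying these relations is realized. For a concentric disk or ball we find all the constants in closed form at every volume fraction. Finally, we show that the original claim of an energy match for all quadratic data is false without a body force.

## 1. Setting and earlier results

Let $d\in\{2,3\}$, and let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with centroid $0$. Write $\langle\cdot\rangle$ for the mean over $\Omega$, and put $B=\langle x\otimes x\rangle$. Let $\mathbb S$ be the space of symmetric matrices, $e(u)$ the strain of $u$, and $\odot$ the symmetrized tensor product. Write $C[X]=CX\cdot X$. Repeated coordinate indices are summed, and energies are doubled.

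The phases have positive definite, possibly anisotropic, stiffnesses $C_1,C_2$. The inclusion is a measurable set $\omega\subset\Omega$, and
$$\Delta=C_2-C_1,\qquad C=C_1+1_\omega\Delta,\qquad f=\frac{|\omega|}{|\Omega|}>0,\qquad \rho_\omega^2=\frac1{|\omega|}\int_\omega|x|^2 .$$
Constants $K,c>0$ depend only on $\Omega,C_1,C_2$.

First-order homogenization defines
$$\bar C[E]=\min_{w\in H^1_0}\langle C[E+e(w)]\rangle ,$$
with minimizer $w_E$. Let $\Pi(x)$ be the symmetric part of the linear map $E\mapsto 1_\omega(x)\,\Delta\,(E+e(w_E)(x))$. This is the first-order polarization field, and $\langle\Pi\rangle=\bar C-C_1$.

A polynomial displacement $q$ of degree at most two has strain
$$\varepsilon(x)=E+x_kG_k ,$$
and every $(E,G)\in\mathbb S\times\mathbb S^d$ occurs.

### Earlier results

Extending Bigoni and Drugan [4], the paper [1] matches the energies of the cell and of a Mindlin solid under the boundary data $q$. It obtains the strain-gradient energy $A_0+o(f)$, where
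$$A_0[G]=-B_{kl}\,(\bar C-C_1)G_k\cdot G_l. \tag{1}$$
Its hypotheses are coincident centroids (GP1), spherical inertia tensors (GP2), and $\rho_\omega\to0$ (GP3). The tensor $A_0$ is positive definite exactly when $\bar C-C_1$ is negative definite [2]. The strongest extension I know is [3], which removes GP2 but keeps GP1, GP3, diluteness and the unquantified error.

At finite $f$, related identifications have been computed numerically [5, 6]. A hollow cylinder was treated with a different averaging rule in [7].

Capdeboscq and Vogelius [8] gave representation formulas for arbitrary inclusions of small volume, and [9] extended them to elasticity. These hold along subsequences, for inclusions at a fixed distance from a smooth boundary. Their proofs contain an estimate like Lemma 7 below, with any exponent smaller than $1/d$.

### The energy match

The field $q$ is in equilibrium in the medium $\bar C$ under the constant body force
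$$b=-\operatorname{div}(\bar C\varepsilon).$$
The energy estimates of [1, 3] cover only data with $b=O(f)$. Step (viii) of [1] then passes to all quadratic data, and Theorem 6 shows that this passage fails.

We therefore apply the force $b$ to both bodies. For $b=0$ this is exactly the test of [1]. Body forces of a different kind are used in [6]. The composite has energy
$$W(\varepsilon)=\min_{w\in H_0^1}\langle C[\varepsilon+e(w)]-2b\cdot w\rangle .$$
The general Mindlin solid has a fifth-order tensor $D$ and a sixth-order tensor $A$. Its energy is
$$\big\langle \bar C[e(u)]+2D(e(u),\nabla e(u))+A[\nabla e(u)]-2b\cdot(u-q)\big\rangle,\qquad u\in q+H_0^2 .$$

The field $u=q$ is a critical point, because the terms in $D$ and $A$ of the first variation vanish after integration by parts. All critical points of a quadratic functional have the same value, so no sign condition on $A$ is needed. The energies therefore agree exactly when
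$$H(\varepsilon):=W(\varepsilon)-\langle\bar C[\varepsilon]\rangle=2D(E,G)+A[G]. \tag{2}$$
Since $H$ is a quadratic form vanishing for $G=0$, equation (2) defines a unique pair $(D,A)$ at every $f$. Our task is to compute it. As in [1], these moduli belong to the chosen cell $\Omega$.

## 2. New results

Error terms below are for $|E|+|G|\le1$.

**Theorem 1 (arbitrary geometry).** Uniformly over all measurable $\omega\subset\Omega$,
$$\boxed{\begin{aligned}A[G]&=\big\langle (x_kx_l-B_{kl})\,\Pi\, G_k\cdot G_l\big\rangle+O(f^{1+1/d}),\\ D(E,G)&=\langle x_k\,\Pi E\cdot G_k\rangle+O(f^{1+1/d}).\end{aligned}}$$

Like (1), this uses only the first-order problem. The term containing $B$ is $A_0$. The set $\omega$ may be irregular, may be disconnected, and may touch $\partial\Omega$.

**Theorem 2 (range of validity of (1)).** For every $\omega$,
$$|A-A_0|\le Kf\rho_\omega^2,\qquad |D|\le Kf\rho_\omega .$$
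If $\Delta$ is definite, then also $|A-A_0|\ge cf\rho_\omega^2-Kf^2$. In that case, as $f\to0$, we have $A=A_0+o(f)$ if and only if $\rho_\omega\to0$.

Let $P_U$ denote the whole-space polarization tensor, per unit volume, of a particle $U$ (see §4).

**Theorem 3 (suspensions).** Let $O_i\subset\Omega$ be finitely many disjoint balls with centres $x_i$ and radii $R_i$. Let $\omega=\bigcup\omega_i$, where $\omega_i$ lies within distance $\min(a,R_i/4)$ of $x_i$. Put $f_i=|\omega_i|/|\Omega|$ and $\theta=\max_i|\omega_i|/|O_i|$. Then
$$H(\varepsilon)=\sum_i f_i\Big(P_{\omega_i}[\varepsilon(x_i)]-\langle P_{\omega_i}[\varepsilon]\rangle\Big)+O\big(f(\theta+a+\sqrt f)\big),$$
uniformly in the number and shapes of the particles.

Two consequences show how much (1) depends on GP3.

- If the particles are translates of one another, their centres equidistribute in $\Omega$, and $\theta,a\to0$, then $A=o(f)$.
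- In the cube $(-\frac12,\frac12)^d$, place equal small balls at $(\pm t,\dots,\pm t)$, with $12^{-1/2}<t<\frac12$. Then GP1 and GP2 hold, and $A[G]/f\to(t^2-\frac1{12})\sum_kP_{\rm ball}[G_k]$. So *stiff* inclusions give a positive definite $A$.

Write $D(E,G)=D_k(E,G_k)$ and $A[G]=A_{kl}(G_k,G_l)$, with $A_{kl}(X,Y)=A_{lk}(Y,X)$. Let $\mathcal R$ be the space of pairs $(D,A)$ satisfying
$$D_k(X,Y)=D_k(Y,X),\qquad A_{kl}(X,Y)=A_{kl}(Y,X). \tag{3}$$
For $d=3$, these relations leave 126 of the 171 constants of $A$, and 63 of the 108 constants of $D$. On a given cell, (1) has at most 21 free constants.

For isotropic tensors we use the Lamé constants $\lambda,\mu$ and put $\kappa=d\lambda+2\mu$.

**Theorem 4 (attainable moduli and optimality).**

(a) The distance from $(D,A)$ to $\mathcal R$ is at most $Kf^{1+1/d}$.

(b) Let the phases be isotropic, with Lamé constants outside the zero set of a certain nonzero polynomial. Then every element of a neighbourhood of $0$ in $\mathcal R$ is a limit of $(D,A)/f$ as $f\to0$, along finite unions of ellipsoids.

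(c) Let the phases be isotropic, with $\mu_1\ne\mu_2$ and $\kappa_1\ne\kappa_2$. There are a bounded set $U$ and a point $z\in\Omega$ such that, for $\omega=z+aU$ and small $a$, the tensor $A$ violates (3) by at least $cf^{1+1/d}$. Hence the exponent in Theorem 1 is optimal.

### Closed form at every volume fraction

Let $\Omega$ be the unit ball, $\omega=\{|x|<a\}$ with $0<a<1$, and let the phases be isotropic. Put $s=a^{d+2}$, $\rho^2=1/(d+2)$ and
$$\Lambda(\xi_1,\xi_2,\xi_*;t,g)=\xi_1+\frac{t(\xi_2-\xi_1)(\xi_1+\xi_*)}{\xi_2+\xi_*-tg(\xi_2-\xi_1)} .$$
For $n=2,3$, set $n'=n+d-2$, $p=n+n'$, and
$$\alpha_j=\frac{n'(p+2)(\lambda_j+\mu_j)}{2(p\mu_j+n(\lambda_j+\mu_j))},\qquad \beta=\frac{n(p-2)(\lambda_1+\mu_1)}{2(p\mu_1+n'(\lambda_1+\mu_1))},$$
$$\zeta_j=\mu_j(2\alpha_j+2-d),\qquad t'=\frac{\zeta_2-\zeta_1}{\zeta_2+(p+d)\mu_1},\qquad \mu_*=\frac{\mu_1(d-2+2\beta)}{2n-2},$$
$$\mu^{(n)}=\Lambda\Big(\mu_1,\mu_2,\mu_*;\ a^{p-2},\ 1+\frac{\alpha_1\beta(1-a^2)^2}{1-t'a^{p+2}}\Big).$$
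The tensor $\bar C$ is isotropic, with the classical values [14], rederived in §6,
$$\bar\mu=\mu^{(2)},\qquad \bar\kappa=\Lambda(\kappa_1,\kappa_2,2(d-1)\mu_1;f,1).$$
Let $N=(d-1)(d+2)$. For each of $C_1,C_2,\bar C$, define
$$\ell=\lambda+(d+1)\mu,\qquad \nu=\mu/\ell,\qquad \Phi(h,b)=N\nu\,(\kappa|h|^2+2h\cdot b)-|b|^2/\ell .$$

**Theorem 5 (no diluteness).** For every $f\in(0,1)$ we have $D=0$. The homogeneous quadratic fields are the $A$-orthogonal direct sum of the following families.

(i) If $q=\nabla Z$, with $Z$ a homogeneous harmonic cubic, then
$$A[G]=2\rho^2(\mu^{(3)}-\bar\mu)|G|^2 .$$

(ii) If $d=3$ and $q=x\times\nabla Z$, with $Z$ a homogeneous harmonic quadratic, then
$$A[G]=2\rho^2\big(\Lambda(\mu_1,\mu_2,4\mu_1;s,1)-\bar\mu\big)|G|^2 .$$

(iii) If $q=(x\cdot h)x+\frac12|x|^2(m-h)$, with $h,m\in\mathbb R^d$, then $b=-\bar\kappa h-\bar\ell m$ and
$$\frac{A[G]}{\rho^2}=\big((1-s)\Phi_1+s\Phi_2-\bar\Phi\big)(h,b)-Ns(1-s)\frac{|\nu_2(\kappa_2h+b)-\nu_1(\kappa_1h+b)|^2}{2\mu_1+s\nu_1\kappa_1+(1-s)\nu_2\kappa_2}.$$

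This determines all five isotropic Mindlin constants for $d=3$, and all four for $d=2$.

### The body force cannot be dropped

For homogeneous quadratic $q$ and any $A'\ge0$, the unloaded energies of [1] are
$$W^0(G)=\min_{q+H_0^1}\langle C[e(u)]\rangle,\qquad M_{A'}(G)=\inf_{q+H_0^2}\langle\bar C[e(u)]+A'[\nabla e(u)]\rangle .$$

**Theorem 6.**

(a) If $\Delta<0$, then $M_{A_0}(G)-W^0(G)\ge c\sqrt f\,|b|^2-Kf|G|^2$.

(b) Let $\Omega$ be the unit ball, $\Delta$ definite, and $\rho_\omega$ sufficiently small. Then for every $A'\ge0$,
$$\max_{|G|=1}|W^0(G)-M_{A'}(G)|\ge cf .$$

## 3. Proofs of Theorems 1 and 2

In §§3–5 we scale so that $|\Omega|=1$. Since $\int b\cdot w=\int\bar C\varepsilon\cdot e(w)$,
$$H(\varepsilon)=\min_{w\in H^1_0}\int C[e(w)]+2(C-\bar C)\varepsilon\cdot e(w)+(C-\bar C)[\varepsilon]. \tag{4}$$

For any $\varepsilon\in L^2(\omega;\mathbb S)$, define
$$J(\varepsilon)=\min_{w\in H_0^1}\Big\{\int_\Omega C[e(w)]+\int_\omega \big(2\Delta\varepsilon\cdot e(w)+\Delta[\varepsilon]\big)\Big\}. \tag{5}$$
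Let $w_\varepsilon$ be the minimizer, and put $\tau_\varepsilon=1_\omega\Delta(\varepsilon+e(w_\varepsilon))$. The Euler equation and Korn's inequality give
$$\operatorname{div}(C_1e(w_\varepsilon)+\tau_\varepsilon)=0,\qquad \|\nabla w_\varepsilon\|_2+\|\tau_\varepsilon\|_2\le K\|\varepsilon\|_{L^2(\omega)} .$$
The symmetric bilinear form of $J$ is $J(\varepsilon,\varepsilon')=\int\tau_\varepsilon\cdot\varepsilon'$. For constant $E$ we have $J(E)=(\bar C-C_1)[E]$, so $|\bar C-C_1|\le Kf$.

We use the constant-coefficient case of a theorem of Geng, Shen and Song [10]:

> On a bounded Lipschitz domain there is $\delta>0$ such that the solution of $\operatorname{div}(C_1e(w)+\tau)=0$ with $w|_{\partial\Omega}=0$ satisfies $\|\nabla w\|_r\le K_r\|\tau\|_r$ whenever $|\frac1r-\frac12|<\frac1{2d}+\delta$.

Take $r=2d/(d+1)$, which lies in this range. Its Hölder conjugate $r'=2d/(d-1)$ is also its Sobolev conjugate. Since $\tau_\varepsilon$ vanishes outside $\omega$, Hölder's inequality gives
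$$\|w_\varepsilon\|_{r'}+\|\nabla w_\varepsilon\|_r+\|\tau_\varepsilon\|_r\le Kf^{1/(2d)}\|\varepsilon\|_{L^2(\omega)}. \tag{6}$$

**Lemma 7.** For every Lipschitz scalar function $\phi$,
$$|J(\varepsilon,\phi\varepsilon')-J(\phi\varepsilon,\varepsilon')|\le Kf^{1/d}\|\nabla\phi\|_\infty\|\varepsilon\|_{L^2(\omega)}\|\varepsilon'\|_{L^2(\omega)} .$$

*Proof.* We use the reciprocity argument of [8, 9]. Let $w,\tau$ correspond to $\varepsilon$, and put $\sigma=C_1e(w)+\tau$. Use primes for $\varepsilon'$. The symmetry of $\Delta$ and $C_1$ gives, pointwise,
$$\tau\cdot\varepsilon'-\tau'\cdot\varepsilon=\tau'\cdot e(w)-\tau\cdot e(w')=\sigma'\cdot e(w)-\sigma\cdot e(w').$$
Multiply by $\phi$ and integrate. Since $\sigma$ and $\sigma'$ are divergence free,
$$J(\varepsilon,\phi\varepsilon')-J(\phi\varepsilon,\varepsilon')=\int\sigma\cdot(w'\otimes\nabla\phi)-\sigma'\cdot(w\otimes\nabla\phi).$$
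Now apply Hölder's inequality with exponents $r,r'$, and then (6). ∎

**Proof of Theorem 1.** Let $\varepsilon$ be affine, and put $\bar\Pi=\bar C-C_1$. Substituting $w=w_\varepsilon+v$ in (4) gives
$$H(\varepsilon)=J(\varepsilon)-\int\bar\Pi[\varepsilon]-2\int\bar\Pi\varepsilon\cdot e(w_\varepsilon)+\min_{v\in H^1_0}\int\big(C[e(v)]-2\bar\Pi\varepsilon\cdot e(v)\big).$$
The last term is $O(f^2)$, and (6) bounds the preceding one. Thus
$$H(\varepsilon)=J(\varepsilon)-\int\bar\Pi[\varepsilon]+O(f^{3/2+1/(2d)}). \tag{7}$$
This error is $o(f^{1+1/d})$.

Put $x_0=1$ and $G_0=E$, and sum over $i,j=0,\dots,d$. By Lemma 7,
$$J(\varepsilon)=\sum J(x_iG_i,x_jG_j)=\sum J(G_i,x_ix_jG_j)+O(f^{1+1/d}).$$
The last sum equals $\sum\int x_ix_j\,\tau_{G_i}\cdot G_j=\int\Pi[\varepsilon]$. Hence
$$H(\varepsilon)=\int(\Pi-\bar\Pi)[\varepsilon]+O(f^{1+1/d}).$$
Comparing with (2) proves the theorem. ∎

The main terms in Theorem 1 satisfy (3), so Theorem 4(a) follows.

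**Proof of Theorem 2.** Write (4) as $H=\int(C-\bar C)[\varepsilon]-R(\varepsilon)$. Taking $w=0$ gives $R\ge0$. Minimizing pointwise over $e(w)$ gives
$$R(\varepsilon)\le\int C^{-1}[(C-\bar C)\varepsilon]\le\int_\omega C_2^{-1}[\Delta\varepsilon]+Kf^2. \tag{8}$$
For $E=0$,
$$A[G]-A_0[G]=\int_\omega\Delta[\varepsilon]-R(\varepsilon). \tag{9}$$

A centred ball minimizes $\rho_\omega$ at fixed volume, so $\rho_\omega^2\ge cf^{2/d}\ge cf$. The upper bound on $A-A_0$ now follows from (8) and (9). Also $R(E)\le Kf$ and $R(x_kG_k)\le Kf\rho_\omega^2$. Cauchy–Schwarz therefore bounds both terms of
$$D(E,G)=\int_\omega\Delta E\cdot x_kG_k-R(E,x_kG_k)$$
by $Kf\rho_\omega$.

If $\Delta<0$, then (9) is at most $-c\int_\omega|\varepsilon|^2$. If $\Delta>0$, it is at least $c\int_\omega|\varepsilon|^2-Kf^2$, because
$$\Delta-\Delta C_2^{-1}\Delta=(\Delta^{-1}+C_1^{-1})^{-1}>0 .$$
To finish, choose $k$ with $\int_\omega x_k^2\ge f\rho_\omega^2/d$, and a unit $G$ whose only nonzero component is $G_k$. ∎

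**Remark.** Theorem 2 contains the unloaded match for the data $b=O(f)$ treated in [1, 3]. The minimizer in (4) has $H^1$ norm $O(\sqrt f)$, so removing the force changes $W$ by $O(|b|\sqrt f+|b|^2)=O(f^{3/2})$. For a Mindlin solid with $D=0$ and $A_0\ge0$, the change is $O(|b|^2)$.

## 4. Proof of Theorem 3

For a bounded measurable set $U$, define $J_U$ by (5), with $\omega=U$ and $\Omega=\mathbb R^d$, taking the infimum over $C_c^\infty$. Then $|J_U(\varepsilon)|\le K\|\varepsilon\|^2_{L^2(U)}$. The polarization tensor is defined by $P_U[E]=J_U(E)/|U|$.

We localize by Dirichlet–Neumann bracketing. For related first-order estimates in random media, see [11].

**Lemma 8.** Under the hypotheses of Theorem 3, every $\varepsilon\in L^2(\omega;\mathbb S)$ satisfies
$$\Big|J(\varepsilon)-\sum_iJ_{\omega_i}(\varepsilon)\Big|\le K\theta\|\varepsilon\|_{L^2(\omega)}^2 .$$

*Proof.* Pose (5) on $O_i$. Let $J_i^-$ be its minimum over $H^1(O_i)$, and $J_i^+$ its minimum over $H^1_0(O_i)$. Restriction and extension by zero give
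$$J_i^-\le J_{\omega_i}\le J_i^+,\qquad \sum J_i^-\le J\le\sum J_i^+ .$$
It suffices to bound $J_i^+-J_i^-$. Rescale $O_i$ to the unit ball. Let $w$ attain $J_i^-$, and put $\tau=1_{\omega_i}\Delta(\varepsilon+e(w))$. Then $\|\tau\|_1^2\le K\theta\|\varepsilon\|^2_{L^2(\omega_i)}$.

Let $g$ be an $\mathbb S$-valued $L^2$ field supported in $\Sigma=\{\frac12<|x|<1\}$. Let $z$ solve
$$\int C_1e(z)\cdot e(v)=\int g\cdot e(v)\qquad\text{for all }v\in H^1(O_i).$$
On $|x|<\frac12$, the field $z$ solves a homogeneous elliptic system with constant coefficients. Hence $|e(z)|\le K\|g\|_2$ on $|x|\le\frac14$, and
$$\Big|\int g\cdot e(w)\Big|=\Big|\int\tau\cdot e(z)\Big|\le K\|\tau\|_1\|g\|_2 .$$

By Korn's inequality, we can subtract a rigid motion so that $\|w\|_{H^1(\Sigma)}\le K\|\tau\|_1$. Choose $\phi\in C_c^\infty(O_i)$ equal to $1$ on $|x|\le\frac12$. Testing with $\phi w$, and using the Euler equation for $w$, gives
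$$J_i^+-J_i^-\le\int C[e((1-\phi)w)]\le K\|\tau\|_1^2 .\qquad∎$$

For affine $\varepsilon$ we have $J_{\omega_i}(\varepsilon)=f_iP_{\omega_i}[\varepsilon(x_i)]+O(af_i)$. For constant $\varepsilon$, Lemma 8 gives $\bar\Pi=\sum f_iP_{\omega_i}+O(f\theta)$. These two facts, Lemma 8 and (7) prove Theorem 3. ∎

## 5. Proof of Theorem 4(b) and (c)

Here the phases are isotropic and $\Delta$ is invertible. For a unit vector $n$, let
$$\hat\Gamma_j(n)[X]=\frac{|Xn|^2}{\mu_j}-\Big(\frac1{\mu_j}-\frac1{\lambda_j+2\mu_j}\Big)(Xn\cdot n)^2 ,$$
and extend $\hat\Gamma_j$ homogeneously of degree zero. We use Eshelby's formula [12, 13]. The ellipsoid $\{|Mx|<1\}$, with $M$ symmetric positive definite, has
$$P=(\Delta^{-1}+S_M)^{-1},\qquad S_M=\operatorname*{mean}_{|\xi|=1}\hat\Gamma_1(M\xi). \tag{10}$$

Let $S_j$ be the spherical mean of $\hat\Gamma_j(n)$. For traceless $F\in\mathbb S$, let $S_j^F$ be the spherical mean of $(Fn\cdot n)\hat\Gamma_j(n)$. If $M=I+tF$, the direction of $M\xi$ has density $1+td\,Fn\cdot n+O(t^2)$. Therefore
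$$S_{I+tF}=S_1+td\,S_1^F+O(t^2). \tag{11}$$

**Lemma 9.** Outside the zero set of a nonzero polynomial in the Lamé constants, the polarization tensors of ellipsoids span all symmetric operators on $\mathbb S$.

*Proof.* Their span $V$ is closed and $O(d)$-invariant. It contains:

- the tensor $P_0=(\Delta^{-1}+S_1)^{-1}$ of a ball;
- the tensors $P_0S_1^FP_0$, by differentiating (10) with (11);
- the flat limits $P(n)=(\Delta^{-1}+\hat\Gamma_1(n))^{-1}=\Delta-\Delta\hat\Gamma_2(n)\Delta$.

The last identity is Woodbury's formula, since $\hat\Gamma_j(n)=Q(Q^TC_jQ)^{-1}Q^T$ with $Qv=v\odot n$.

Let $\mathcal H_m$ denote the spherical harmonics of degree $m$. The symmetric operators on $\mathbb S$ decompose as $2\mathcal H_0\oplus2\mathcal H_2\oplus\mathcal H_4$ for $d=3$, and as $2\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4$ for $d=2$.

*Degree four.* The quartic term in $\hat\Gamma_2$ has a nonzero coefficient. Averaging $P(n)$ against $\mathcal H_4$ therefore gives this component.

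*Degree two.* Averaging $P(n)$ against $Fn\cdot n$ shows that $\Delta S_2^F\Delta\in V$. For traceless $X$, the moments of the sphere give
$$S_j^F[tI+X]=c_j\big(2t\,F\cdot X+\gamma_j\operatorname{tr}(FX^2)\big),\qquad c_j\ne0 .$$
For $d=2$ the second term vanishes, and we have the single copy of $\mathcal H_2$. For $d=3$ we have $\gamma_j=(3\lambda_j+10\mu_j)/(7\mu_j)>0$. The families $\Delta S_2^F\Delta$ and $P_0S_1^FP_0$ then give both copies, unless they weight the two terms in the same ratio.

*Degree zero.* The isotropic tensors $P_0$ and $\Delta-\Delta S_2\Delta$ lie in $V$. They are independent unless $(1+S_1\Delta)(1-S_2\Delta)$ is scalar.

Each exceptional case is a rational equation in the Lamé constants. We show that neither is an identity. Take $C_2=\eta C_1$ with $\eta\ne1$, and take $\lambda_1/\mu_1$ large. The eigenvalues $\sigma$ of $S_1C_1$ are then close to $1$ on $I$, and close to $2/(d+2)$ on traceless matrices.

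Here $\gamma_1=\gamma_2$, while $\Delta^{-1}P_0=(1+S_1\Delta)^{-1}$ is not scalar. So the two degree-two ratios differ. The eigenvalues of $(1+S_1\Delta)(1-S_2\Delta)$ are $1+(\eta-1)^2\sigma(1-\sigma)/\eta$, and these differ as well. ∎

**Proof of (b).** For an ellipsoid tensor $P$ and a point $z\in\Omega$, put
$$H_{P,z}(\varepsilon)=P[\varepsilon(z)]-\langle P[\varepsilon]\rangle .$$
This form has $D_k=z_kP$ and $A_{kl}=(z_kz_l-B_{kl})P$. By Lemma 9, such forms span $\mathcal R$.

The set of limits of $H/f$ along finite unions of ellipsoids is closed. Apply Theorem 3 to finitely many shrinking ellipsoids with prescribed volume ratios. It shows that this set contains the convex hull of the forms $H_{P,z}$.

Suppose a linear functional on $\mathcal R$ is nonnegative on this hull. The average of $H_{P,z}$ over $z\in\Omega$ is zero. By continuity, the functional vanishes on every $H_{P,z}$, so it is zero. By the separation theorem, $0$ is an interior point of the hull. ∎

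**Proof of (c).** For constant $X,Y\in\mathbb S$, with $y$ the space variable, define
$$N_k^U(X,Y)=J_U(X,y_kY)-J_U(Y,y_kX).$$
This is invariant under translations of $U$, and it vanishes for centrally symmetric $U$. We first construct a set $U$ with $N^U\neq0$.

Let $U_1$ be a ball and $U_2$ a nearly spherical, nonspherical ellipsoid as in (11). Denote their polarization tensors by $P_1,P_2$. Since $\hat\Gamma_1(n)I=n\otimes n/(\lambda_1+2\mu_1)$, equations (10) and (11) show that $I$ is not an eigenvector of $P_2$. So the traceless part $F$ of $P_2I$ is nonzero. Also $P_1F=mF$ with $m\neq0$.

Take $U=U_1\cup(U_2+Rn)$, with $|n|=1$ and $R$ large. Let $\Gamma$ map $\tau$ to $-e(w)$, where $\operatorname{div}(C_1e(w)+\tau)=0$ in $\mathbb R^d$. Away from the origin its kernel is smooth and homogeneous of degree $-d$.

The Kelvin matrix is a radial multiple of $I$ plus a nonzero multiple of $y\otimes y/|y|^d$. Differentiating twice gives, on the unit sphere,
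$$\Gamma(n)X\cdot Y=c_0(Xn\cdot n)(Yn\cdot n)+(\text{a polynomial of degree}\le2\text{ in }n),\qquad c_0\ne0. \tag{12}$$

Let $T_i:\varepsilon\mapsto\tau_\varepsilon$ be the bounded symmetric operator of the $i$-th particle alone. The polarizations of the pair satisfy
$$\tau_1=T_1(\varepsilon-\Gamma\tau_2),\qquad \tau_2=T_2(\varepsilon-\Gamma\tau_1).$$
Between the two particles, $\Gamma$ has norm $O(R^{-d})$. So for $\varepsilon=X$,
$$\tau_2=T_2X-T_2\Gamma T_1X+O(R^{-2d}),$$
and similarly for $\tau_1$. Pair these with $y_kY$, which is $O(1)$ on the first particle and $Rn_kY+O(1)$ on the second. The single-particle contributions to $N^U_k$ vanish, leaving
$$N_k^U(X,Y)=-R^{1-d}n_k|U_1||U_2|\big(\Gamma(n)P_1X\cdot P_2Y-\Gamma(n)P_1Y\cdot P_2X\big)+O(R^{-d}).$$

Take $(X,Y)=(I,F)$. By (12), the bracket is $-mc_0(Fn\cdot n)^2$ plus terms of degree at most two. On a great circle through eigenvectors of $F$ with distinct eigenvalues, it has a nonzero fourth Fourier mode. Hence $N_k^U\ne0$ for suitable $n$ and $k$, and large $R$. Fix this $U$.

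Now let $\omega=z+aU$ and $E=0$. Equation (7), Lemma 8 and scaling give
$$A[G]=a^dJ_U(z_lG_l)+2a^{d+1}J_U(z_lG_l,y_kG_k)+A_0[G]+o(a^{d+1}).$$
The first and third terms satisfy (3). Therefore
$$A_{lk}(X,Y)-A_{lk}(Y,X)=a^{d+1}\big(z_lN_k^U-z_kN_l^U\big)(X,Y)+o(a^{d+1}).$$
For $l\ne k$, the coefficient is nonzero at some $z\in\Omega$. Since $f=a^d|U|$, this proves (c). ∎

## 6. Proof of Theorem 5

The form $H$ is $O(d)$-invariant, and invariance under $x\mapsto-x$ gives $D=0$. The families (i), (ii), (iii) have dimensions $7,5,6$ for $d=3$, and $2,0,4$ for $d=2$. They belong to inequivalent representations, and their dimensions add up to that of the quadratic fields. By Schur's lemma they are $A$-orthogonal.

Write $r=|x|$, and let $\sigma$ be the stress.

### Gradient data

Let $Z$ be harmonic and homogeneous of degree $n\in\{2,3\}$. For $q=\nabla Z$ we have $b=0$. Put $Y=r^2\nabla Z-pZx$, and seek $u=g(r)\nabla Z+k(r)Y$. Then
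$$\operatorname{div}u=\vartheta Z,\qquad \vartheta=ng'/r-n'\big(rk'+(p+2)k\big).$$
The Lamé equations become
$$\mu\Big(g''+\frac{p-1}rg'\Big)+(\lambda+\mu)\Big(\vartheta+\frac{r\vartheta'}p\Big)=0,\qquad \mu\Big(k''+\frac{p+3}rk'\Big)=(\lambda+\mu)\frac{\vartheta'}{pr}.$$
Moreover $\sigma x=T_g\nabla Z+T_kY$, where
$$T_g=\frac{(\lambda+\mu)r^2\vartheta}p+\mu\big(rg'+(2n-2)g\big),\qquad T_k=-\frac{(\lambda+\mu)\vartheta}p+\mu\big(rk'+(2-d)k\big).$$
Substitution gives the following solutions. Each traction formula holds on the whole span.

| Type | Basis for $(g,k)$ | $(T_g,T_k)$ |
|---|---|---|
| Regular, phase $j$ | $(1,0),\ (\alpha_jr^2,1)$ | $((2n-2)\mu_jg,\ \zeta_jk)$ |
| Singular, phase 1 | $(0,r^{-p-2}),\ (r^{2-p},-\beta r^{-p})$ | $(-(2n-2)\mu_*g,\ -(p+d)\mu_1k)$ |

Here $\mu_*>0$ and $\zeta_j>0$, because $\lambda_j+\mu_j>\mu_j(d-2)/d$. In particular $t'<1$.

Let $(g_0,k_0)$ be the value at $r=a$ of the regular part in the matrix. Continuity of displacement and traction forces the singular part to equal $(-tg_0,-t'k_0)$ there, where $t=(\mu_2-\mu_1)/(\mu_2+\mu_*)$. The condition $(g,k)=(1,0)$ at $r=1$ becomes
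$$(1-ta^{p-2})g_0+\alpha_1(1-a^2)k_0=1,$$
$$t\beta a^{p-2}(1-a^2)g_0+(1-t'a^{p+2})k_0=0 .$$
This system is nonsingular, by uniqueness for the Dirichlet problem. Solving it gives
$$\frac{T_g(1)}{2n-2}=\mu_1+(\mu_1+\mu_*)\,ta^{p-2}g_0=\mu^{(n)} .$$

The fields $\nabla Z$ and $Y$ are harmonic of different degrees, so they are orthogonal on the sphere. The boundary work is therefore that of a homogeneous ball with shear modulus $\mu^{(n)}$:
$$W=2\mu^{(n)}\langle|e(q)|^2\rangle .$$
For $n=2$ this gives $\bar\mu$. For $n=3$ it gives (i), since $\langle|e(q)|^2\rangle=\rho^2|G|^2$.

### Dilatation and torsion

For $q=x$, the solutions $q$ and $r^{-d}q$ have $\sigma x=\kappa u$ and $\sigma x=-2(d-1)\mu u$, respectively. For $q$ as in (ii), the solutions $q$ and $r^{-5}q$ have $\sigma x=\mu u$ and $\sigma x=-4\mu u$. In both cases $b=0$. The preceding computation, now with one amplitude and no coupling, gives $\bar\kappa$ and (ii).

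### Family (iii)

Denote this field by $q_{h,m}$. Its strain is $(x\cdot h)I+x\odot m$. Put $Y_m=r^2m-d(x\cdot m)x$. In any homogeneous isotropic medium,
$$\operatorname{div}\sigma=\kappa h+\ell m,\qquad \sigma x=(x\cdot\operatorname{div}\sigma)x+\mu Y_m ,$$
$$\langle\sigma\cdot e(q_{h',m'})\rangle=\rho^2\big(\kappa\,h'\cdot(dh+m)+m'\cdot(\kappa h+\ell m)\big). \tag{13}$$
For $y\in\mathbb R^d$, the dipole
$$v=\frac sd\nabla\frac{x\cdot y}{r^d}=\frac sd\,r^{-d-2}Y_y$$
solves the homogeneous equations for $r>0$, with $\sigma x=-2d\mu v$.

Up to a translation in each phase, take $u=q_{h_2,m_2}$ in $\omega$ and $u=q_{h_1,m_1}+v$ in the matrix. On a centred sphere, $q_{h,m}$ equals $(x\cdot h)x$ plus a constant. So the equilibrium, boundary and interface conditions are
$$\kappa_jh_j+\ell_jm_j=-b\quad(j=1,2),\qquad h_1=h+sy,\qquad h_2=h-(1-s)y,$$
$$\mu_1(m_1-2y)=\mu_2m_2 .$$
They give
$$y=\frac{\nu_2(\kappa_2h+b)-\nu_1(\kappa_1h+b)}{2\mu_1+s\nu_1\kappa_1+(1-s)\nu_2\kappa_2}. \tag{14}$$

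By (4) and its Euler equation, $A[G]=\langle(C-\bar C)e(u)\cdot e(q)\rangle$. The dipole contributes nothing, because on each sphere its strain consists of harmonics of degree three, while $e(q)$ is linear. Put $s_1=1-s$ and $s_2=s$, so that $\sum s_jh_j=h$. Then (13) yields
$$A[G]/\rho^2=\sum_js_j\big(\kappa_jh\cdot(dh_j+m_j)+m_j\cdot b\big)-\big(\bar\kappa h\cdot(dh+m)+m\cdot b\big).$$

Eliminate $m_j$, and use $\kappa/\ell=d-N\nu$. The $j$-th bracket becomes
$$\Phi_j-2d\,h\cdot b+(h_j-h)\cdot\big(N\nu_j(\kappa_jh+b)-db\big),$$
and the last bracket becomes $\bar\Phi-2d\,h\cdot b$. Summing and inserting (14) gives (iii). ∎

## 7. Proof of Theorem 6

Put $\delta=\sqrt f$ and $\phi=\min(1,\operatorname{dist}(x,\partial\Omega)/\delta)$. Then
$$\|1-\phi\|_2\le K\delta^{1/2},\qquad \|\nabla\phi\|_2\le K\delta^{-1/2}.$$
The Voigt and Reuss bounds $\langle C^{-1}\rangle^{-1}\le\bar C\le\langle C\rangle$ give $A_0\ge cf$ if $\Delta<0$, and $A_0\le-cf$ if $\Delta>0$.

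**(a)** Let $\bar u\in q+H_0^1$ solve $\operatorname{div}\bar Ce(\bar u)=0$. For $u\in q+H_0^2$,
$$-|\Omega|\,b=\int\operatorname{div}\bar Ce(u)=\int(1-\phi)\operatorname{div}\bar Ce(u)-\int\bar Ce(u-\bar u)\nabla\phi .$$
Cauchy–Schwarz gives
$$c\sqrt f\,|b|^2\le f\|\nabla e(u)\|_2^2+\|e(u-\bar u)\|_2^2 .$$
Since $\langle\bar C[e(u)]\rangle=\langle\bar C[e(\bar u)]\rangle+\langle\bar C[e(u-\bar u)]\rangle$, we obtain
$$M_{A_0}(G)\ge\langle\bar C[e(\bar u)]\rangle+c\sqrt f\,|b|^2 .$$
On the other hand, $C\le C_1\le\bar C+Kf$, so $W^0(G)\le\langle\bar C[e(\bar u)]\rangle+Kf|G|^2$. Subtracting proves (a).

**(b)** By Theorem 2, there is $c_1>0$ with $|A[G]|\ge c_1f|G|^2$ once $\rho_\omega$ is small. We distinguish two cases according to the operator norm $|A'|$.

Suppose $|A'|\le c_1f/2$. The condition $b=0$ consists of only $d$ linear equations, so some unit $G$ satisfies it. For this $G$,
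$$|W^0(G)-M_{A'}(G)|=|A[G]-A'[G]|\ge c_1f/2 .$$

Otherwise there is a unit $X\in\mathbb S^d$ with $A'[G]\ge\frac12c_1f\,(X\cdot G)^2$ for all $G$. Take $q=\frac12|x|^2v$, with $|v|=1$. On $\partial\Omega$ this is a translation, so $W^0=0$.

Put $g(x)=x_kX_k\cdot(v\odot x)$. The tuples $(x_k\,v\odot x)_k$ are the strain gradients of the fields $y\mapsto\frac12(x\cdot y)^2v$, so they span $\mathbb S^d$ as $x$ and $v$ vary. By compactness, we can choose $v$ so that $\int_{\partial\Omega}g^2\ge c$, with $c$ independent of $X$.

For $u\in q+H_0^2$, the trace of $e(u)$ is $v\odot x$. Hence
$$c\le\int_{\partial\Omega}g^2=\int_\Omega\partial_k\big((1-\phi)\,g\,X_k\cdot e(u)\big)\le K\delta^{1/2}\|X\cdot\nabla e(u)\|_2+K\delta^{-1/2}\|e(u)\|_2 .$$
Thus $M_{A'}\ge c\sqrt f\ge cf$ for this $q$. Its strain gradient has a norm depending only on $d$, so (b) follows. ∎
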